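\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Nonconvex thermoviscoelasticity and\\ convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a thermally insulated viscoelastic bar whose free energy is a Landau polynomial in the strain, as in the standard model of a shape memory alloy. The equilibria form continua, and neither the final temperature nor the final strain is determined by the conserved quantities. We prove that the temperature of every solution converges as $t\to\infty$. The whole solution converges if one end of the bar is free, and also if both ends are clamped, unless the mean strain takes one exceptional value. For Falk's free energy we settle the exceptional case too: every solution with zero mean strain and energy $E$ converges if and only if $E$ lies outside an explicit open interval.
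\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the system of one-dimensional thermoviscoelasticity
\begin{equation}\label{sys}
\begin{aligned}
u_t&=v_x,\\
v_t&=\big(\sigma(u,\theta)+\mu v_x\big)_x,\\
c\theta_t&=\kappa\theta_{xx}+\theta f_1(u)v_x+\mu v_x^2,
\end{aligned}
\qquad x\in(0,1),\ t>0.
\end{equation}
The unknowns are the strain $u$, the velocity $v$ and the absolute temperature $\theta$, and $\mu,c,\kappa$ are positive constants. The free energy and the elastic stress are
\[
\psi=c\theta(1-\log\theta)+\theta F_1(u)+F_2(u),\qquad
\sigma(u,\theta)=\theta f_1(u)+f_2(u),\qquad f_i=F_i'.
\]
Throughout we assume the following.\medskip

\noindent(H) $F_1,F_2$ are real polynomials of even degree with positive leading coefficients, and $2\le\deg F_1<\deg F_2=n+1$.\medskip

\noindent The main example is Falk's energy for shape memory alloys \cite{Falk}, which after scaling is given by
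\begin{equation}\label{falk}
F_1=\tfrac12u^2,\qquad F_2=\tfrac16u^6-\tfrac14u^4-\tfrac12\theta_1u^2,\qquad
\sigma=u^5-u^3+(\theta-\theta_1)u,
\end{equation}
with $\theta_1>0$. The bar is insulated, so that $\theta_x=0$ at $x=0,1$. It is subject either to the mixed boundary conditions
\begin{equation}\label{mixed}
v(0,t)=0,\qquad (\sigma+\mu v_x)(1,t)=0,
\end{equation}
or to the displacement boundary conditions
\begin{equation}\label{clamped}
v(0,t)=v(1,t)=0.
\end{equation}
A constant load at $x=1$ reduces to \eqref{mixed} on adding a linear term to $F_2$. The energy
\[
E=\int_0^1\big(\tfrac12v^2+c\theta+F_2(u)\big)\,dx
\]
is conserved, and under \eqref{clamped} so is the mean strain $\ell=\int_0^1u\,dx$. We ask whether each solution tends to a single equilibrium as $t\to\infty$.

The existence theory for systems of this kind begins with Dafermos and Hsiao \cite{Daf,DH}; see also Watson \cite{Wat}. The large-time behaviour for nonconvex energies was investigated by Racke and Zheng \cite{RZ}, Hsiao and Luo \cite{HL} and, for clamped ends, Shen, Zheng and Zhu \cite{SZZ}. As Ducomet and Zlotnik \cite{DZ} point out, these papers obtain convergence of the strain only when $f_2=0$, which excludes \eqref{falk}. Convergence with $f_2\ne0$ is proved in \cite{DZ} and by Shang \cite{Sh}, in settings where the boundary conditions prescribe both the limiting temperature and the limiting stress. Other results concern small perturbations of phase mixtures \cite{HK,CHNPS}, or models in which the energy determines the equilibrium \cite{Win}. To our knowledge it has remained open whether even the temperature of an insulated bar with the energy \eqref{falk} has a limit.

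More is known in the isothermal case. Pego \cite{Pego} proved convergence under mixed boundary conditions. For clamped ends, Andrews and Ball \cite{AB} showed that the stress converges if the roots of the stress-strain relation satisfy a nondegeneracy condition. That condition fails for the cubic $u^3-u$. For the quasistatic equation with this stress, Ball and \c{S}eng\"ul \cite{BS} proved convergence when the mean strain is nonzero, and Park and Pego \cite{PP} constructed nonconvergent solutions when it is zero.

We prove three results, none of which restricts the size of the data.
\begin{itemize}
\item Under \eqref{mixed} every solution converges (Theorem \ref{t:mixed}).
\item Under \eqref{clamped} the temperature always converges. The whole solution converges unless $\ell$ equals one number $\ell_*$ determined by $F_2$ (Theorem \ref{t:clamped}).
\item For \eqref{falk}, \eqref{clamped}, a nonconvergent solution with mean strain $\ell$ and energy $E$ exists if and only if
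\begin{equation}\label{exc}
\ell=0\quad\text{and}\quad c\theta_1<E+\frac{\theta_1}5+\frac1{30}<c\Big(\theta_1+\frac14\Big)
\end{equation}
(Theorem \ref{t:falk}). Thus the answer does not depend on $\mu$ or $\kappa$.
\end{itemize}

Section \ref{s:bounds} contains the a priori estimates. In Section \ref{s:asym} we use the idea of \cite{AB} that the volume fractions of the phases eventually stop changing. The Lyapunov functions of \cite{AB} require a constant temperature, so we prove a local version of this fact directly. A nonconvergent solution then produces a family of equilibria with the same fractions and energy. Such a family is algebraic, whereas the entropy, which is constant along it, contains $\log\theta$. The family must therefore be isothermal. Isothermal families are treated by analytic continuation of the roots, a technique applied to cubic-like stresses in \cite{BS}; here the roots are continued around infinity.

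The nonconvergent solutions are constructed in Section \ref{s:falk}. The mechanism, a sequence of delayed phase changes on ever smaller sets, is due to Park and Pego \cite{PP}. With inertia and heat conduction, different material points no longer obey the same differential equation. We obtain the solutions from a boundary-value problem in time, solved by degree theory.

We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$, $\|\cdot\|=\|\cdot\|_2$, $Q_T=(0,1)\times(0,T)$ and $\bar g=\int g$. Integrals without limits are over $x\in(0,1)$.

\section{Existence and bounds}\label{s:bounds}

\subsection{Reformulation}

Following Andrews \cite{And} and Pego \cite{Pego}, let $w$ be a primitive of $v$ in $x$. Under \eqref{mixed} we normalize it by $w(1,t)=0$ and put $s(t)=0$. Under \eqref{clamped} we normalize it by $\int w=0$ and put $s(t)=\int\sigma(u,\theta)$. The first two equations of \eqref{sys} become
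\begin{align}
w_t-\mu w_{xx}&=\sigma(u,\theta)-s,\label{w}\\
(\mu u-w)_t&=s-\sigma(u,\theta),\label{ode}
\end{align}
with $w_x=0$ at each fixed end.

The initial data belong to the set $X$ of triples $(u_0,v_0,\theta_0)\in L^\infty\times W^{1/2,4}\times H^1$ such that $\min\theta_0>0$ and $v_0$ vanishes at the fixed ends. Note that $H^1\subset W^{1/2,4}\subset C([0,1])$. Let $W_p^{2,1}(Q_T)$ be the space of functions $z$ with $z,z_t,z_{xx}\in L^p(Q_T)$. For $p=2,4$ and finite $T$ it embeds compactly in $C(\overline{Q}_T)$.

\begin{definition}\label{d:sol}
A solution on $[0,T]$ consists of $u\in C([0,T];L^\infty)$, $w\in W_4^{2,1}(Q_T)$ and a positive $\theta\in W_2^{2,1}(Q_T)$ that satisfy \eqref{w}, \eqref{ode}, the last equation of \eqref{sys} with $v=w_x$, and the initial and boundary conditions.
\end{definition}

We use maximal regularity for the heat equation \cite[Chapter IV]{LSU} in the following form. Let $a>0$ and $p\in\{2,4\}$. Impose either $z_x(0,t)=z(1,t)=0$, or Neumann conditions and zero mean. Then the initial-value problem for $z_t-az_{xx}$ is uniquely solvable for compatible data, and
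\begin{equation}\label{mr}
\|z\|_{W_p^{2,1}(Q_T)}+\sup_{t<T}\|z(t)\|_{W^{2-2/p,p}}
\le C\big(\|z_t-az_{xx}\|_{L^p(Q_T)}+\|z(0)\|_{W^{2-2/p,p}}\big).
\end{equation}
Since the semigroup decays exponentially, $C$ is independent of $T\le\infty$. If the right-hand side is finite for $T=\infty$, then $z(t)\to0$ in $W^{2-2/p,p}$.

\subsection{Convergence to rest}

The entropy and its rate of production are
\[
\eta=\int\big(c\log\theta-F_1(u)\big),\qquad
\dot\eta=D:=\int\Big(\frac{\mu v_x^2}{\theta}+\frac{\kappa\theta_x^2}{\theta^2}\Big).
\]
It is convenient to introduce a temperature and a stress that depend only on $E$ and the strain. We set
\begin{equation}\label{TS}
\Theta(t)=\frac1c\Big(E-\int F_2(u)\Big),\qquad
S(t)=\begin{cases}0&\text{under \eqref{mixed}},\\ \int\sigma(u,\Theta)&\text{under \eqref{clamped}},\end{cases}
\end{equation}
and $\Sigma=\sigma(u,\Theta)-S$.

Results similar to the next theorem appear in \cite{RZ,SZZ}. We give a proof because its estimates are needed again in Section \ref{s:falk}. Step 3 adapts an argument of \cite{DZ}, and Step 4 one of Kazhikhov and Shelukhin \cite{KS}.

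\begin{theorem}\label{t:bounds}
For data in $X$ there is a unique global solution. On each $[0,T]$ it depends continuously on the data in the norms of Definition \ref{d:sol}, and these norms are bounded in terms of $T$, the norm of the data and $1/\min\theta_0$.

The functions $u,\Theta,1/\Theta,S$ are bounded for $t\ge0$, the entropy increases to a finite limit $\eta_\infty$, and
\begin{equation}\label{L2}
\int_0^\infty\big(\|v_x\|^2+\|\Sigma\|^2\big)\,dt<\infty.
\end{equation}
As $t\to\infty$ we have $v\to0$ in $W^{1/2,4}$, $\theta-\Theta\to0$ in $H^1$ and $\Sigma\to0$ in $L^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: local existence.} Take $(u,\theta)$ in a large ball of $C([0,T];L^\infty\times C([0,1]))$. Solve \eqref{w} for $w$. Then obtain a new $u$ from \eqref{ode} and a new $\theta$ from the heat equation in \eqref{sys}, using the given pair in the right-hand sides. By \eqref{mr} this map has Lipschitz constant $O(T^{1/4})$, and it preserves the ball if $T$ is small in terms of the norm of the data. This gives local existence, uniqueness and continuous dependence. The heat source is at least $-\theta^2f_1(u)^2/(4\mu)$, so $\theta$ stays positive by the maximum principle. The estimates below hold on the interval of existence, with constants independent of its length.

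\emph{Step 2: the strain is bounded.} Conservation of energy bounds $\bar\theta$, $\|v\|$, $\|w\|_\infty$ and $\|f_i(u)\|_1$. By Jensen's inequality $\eta\le c\log\bar\theta+C$. Hence $D$ is integrable in time and $\bar\theta$ is bounded away from zero. The Cauchy--Schwarz inequality gives
\[
\|v\|_\infty\le\|v_x\|_1\le C\sqrt D,\qquad \|(\sqrt\theta)_x\|_1\le C\sqrt D.
\]
Also $\Theta-\bar\theta=\|v\|^2/(2c)\le C\sqrt D$. Therefore
\begin{equation}\label{theta}
\|\theta\|_\infty\le C(1+D),\qquad \|\theta-\Theta\|_\infty\le C(\sqrt D+D),
\end{equation}
and $|s|\le C_0(1+D)$ for some $C_0$.

Put $q=\mu u-w$. By (H) there is $K\ge\|q(0)\|_\infty$ such that $q\ge K$ implies $f_1(u)\ge0$ and $f_2(u)\ge C_0$. By \eqref{ode}, $q_t\le C_0D$ wherever $q\ge K$, so that $q\le K+C_0\int_0^tD$. The lower bound is similar. Thus $u$, $S$ and $\Sigma$ are bounded.

\emph{Step 3: the stress.} Write $\sigma(u,\theta)-s=\Sigma+R$, where
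\[
|R|\le C\big(|\theta-\Theta|+\|\theta-\Theta\|_1\big).
\]
Multiplying \eqref{w} by $\Sigma$ gives
\[
\|\Sigma\|^2=\frac d{dt}\int\Sigma w-\int\Sigma_tw-\int\Sigma(\mu v_x+R).
\]
From \eqref{TS} and $u_t=v_x$ we have $|\dot\Theta|+|\dot S|+\|\Sigma_t\|_1\le C\|v_x\|_1$. Hence $|\int\Sigma_tw|\le CD$. By \eqref{theta}, $\|v_x\|+\|R\|\le C(\sqrt D+D)$. Since $\Sigma$ is bounded, Young's inequality yields
\begin{equation}\label{key}
\tfrac12\|\Sigma\|^2\le\frac d{dt}\int\Sigma w+CD.
\end{equation}
So $\Sigma$ is bounded in $L^2(Q_T)$, and hence in $L^4(Q_T)$.

\emph{Step 4: the temperature.} Let $g=c\theta+v^2/2$. Then
\[
g_t=\big(\kappa\theta_x+(\sigma+\mu v_x)v\big)_x-f_2(u)v_x,
\]
and the flux vanishes at both ends. Test this equation with $g-\bar g$, and the momentum equation with $v^3$. We have $|\sigma|\le C(1+\theta)$ and $|\int f_2(u)v_x(g-\bar g)|\le C\sqrt D\,\|g_x\|$, so that
\begin{align*}
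\frac d{dt}\|g-\bar g\|^2+c\kappa\|\theta_x\|^2&\le C\|vv_x\|^2+CD\big(1+\|g-\bar g\|^2\big),\\
\frac d{dt}\|v\|_4^4+\mu\|vv_x\|^2&\le CD\big(1+\|g-\bar g\|^2\big).
\end{align*}
Add a large multiple of the second inequality to the first. Gr\"onwall's lemma then bounds $\sup_t\|\theta\|$ and $\|\theta_x\|_{L^2(Q_T)}$.

\emph{Step 5: conclusion.} Since $\|\theta-\Theta\|_\infty\le\|\theta_x\|+C\sqrt D$, the functions $\theta-\Theta$ and $\sigma-s$ are bounded in $L^2(Q_T)\cap L^4(Q_T)$. By \eqref{mr} so is $v_x=w_{xx}$. The heat source is therefore bounded in $L^2(Q_T)$, and \eqref{mr} applies to $\theta-\bar\theta$. It follows that the solution stays bounded in $L^\infty\times W^{1/2,4}\times H^1$, so it is global. Taking $T=\infty$ gives \eqref{L2} and the convergence of $v$ and $\theta-\Theta$. Finally $|\frac d{dt}\|\Sigma\|^2|\le C\|\Sigma\|\|v_x\|$ is integrable, so $\|\Sigma\|\to0$.
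\end{proof}

\section{Asymptotic behaviour}\label{s:asym}

\subsection{Families of equilibria}

An equilibrium is a triple $(u_\infty,0,\vartheta)$ such that $\vartheta>0$ is constant and $\sigma(u_\infty(x),\vartheta)=\lambda$ a.e.\ for a constant $\lambda$, with $\lambda=0$ under \eqref{mixed}. Thus $u_\infty$ takes its values among the real roots of the equation
\begin{equation}\label{roots}
\sigma(\xi,\vartheta)=\lambda.
\end{equation}
This equation has degree $n$, and its leading coefficient does not depend on $(\vartheta,\lambda)$. We say that a solution \emph{converges} if, for some equilibrium, $v\to0$ in $W^{1/2,4}$, $\theta\to\vartheta$ in $H^1$, and $u\to u_\infty$ a.e.\ and in $L^p$ for all $p<\infty$.

We first show that prescribing the volume fractions leaves only finitely many temperatures.

\begin{lemma}\label{l:log}
Fix real numbers $m_1,\dots,m_k,E,\ell$. Let $Z$ be the set of $(\vartheta,\lambda,\xi_1,\dots,\xi_k)\in(0,\infty)\times\mathbb R^{k+1}$ such that each $\xi_j$ solves \eqref{roots},
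\[
c\vartheta+\sum_jm_jF_2(\xi_j)=E,
\]
and, according to the boundary conditions, either $\lambda=0$ or $\sum_jm_j\xi_j=\ell$. Then $\vartheta$ takes finitely many values on $Z$.
\end{lemma}

\begin{proof}
The set $Z$ is semialgebraic. It therefore has finitely many components, and any two points of a component are joined in $Z$ by a continuous semialgebraic path, which is $C^1$ outside a finite set \cite[Chapter 2]{BCR}. Put $y=\sum_jm_jF_1(\xi_j)$. Along such a path,
\[
c\vartheta'=-\sum_jm_jf_2(\xi_j)\xi_j'=\vartheta y'-\lambda\sum_jm_j\xi_j'=\vartheta y'.
\]
Hence $y-c\log\vartheta$ is constant. The image of the path in the $(\vartheta,y)$-plane is semialgebraic. If $\vartheta$ were not constant, the logarithm would thus be an algebraic function on some interval, which is false.
\end{proof}

The second lemma concerns isothermal families. It uses the classical monodromy of a polynomial at infinity, as in work on the polynomial moment problem \cite{PM}.

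\begin{lemma}\label{l:trace}
Fix $\vartheta$, and suppose that \eqref{roots} has $n$ distinct complex roots at $\lambda=\lambda_0$. Let $\xi_1(\lambda),\dots,\xi_n(\lambda)$ be the corresponding analytic branches. Let $G$ be a polynomial of degree $d$, where $1\le d<n$, and suppose that
\[
\sum_jm_j=1,\qquad \sum_jm_jG(\xi_j(\lambda))=K\quad\text{for $\lambda$ near $\lambda_0$}.
\]
Then $K=\frac1n\sum_jG(\xi_j(\lambda_0))$. Moreover, after a relabelling of the roots that does not depend on $G$,
\[
\sum_jm_j\omega^{jd}=0,\qquad \omega=e^{2\pi i/n}.
\]
\end{lemma}

\begin{proof}
Continue the identity to large $|\lambda|$ along a path that avoids the critical values of $\sigma(\cdot,\vartheta)$. There the roots can be labelled so that $\xi_j\sim\omega^j(\lambda/a_n)^{1/n}$, where $a_n$ is the leading coefficient of $f_2$. The term of order $\lambda^{d/n}$ must vanish, which is the second assertion.

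A circuit around infinity permutes the roots cyclically. Averaging the $n$ identities obtained in this way gives $K=\frac1n\sum_jG(\xi_j)$. By Newton's identities this sum is independent of $\lambda$, because $d<n$.
\end{proof}

\subsection{Limit points of the temperature and stress}

Fix a solution, and let $\Gamma$ be the set of limit points of $\gamma(t)=(\Theta(t),S(t))$ as $t\to\infty$. It is a nonempty compact connected subset of $(0,\infty)\times\mathbb R$.

\begin{lemma}\label{l:point}
If $\Gamma$ is a single point $(\vartheta,\lambda)$, then the solution converges.
\end{lemma}

\begin{proof}
We argue as in \cite{NCP}. By Theorem \ref{t:bounds} and \eqref{ode}, for a.e.\ $x$ the bounded function $q=\mu u-w$ satisfies $q_t=\lambda-\sigma(q/\mu,\vartheta)+o(1)$. At large times it can cross a level where $\lambda-\sigma(q/\mu,\vartheta)\ne0$ in only one direction. All but finitely many levels are of this kind. Hence $q$ has a limit, which must be a zero of this function. The rest follows from Theorem \ref{t:bounds} and dominated convergence.
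\end{proof}

Call a point of $\Gamma$ \emph{regular} if the number of distinct complex roots of \eqref{roots} is constant on a neighbourhood of it in $\Gamma$. This number is lower semicontinuous and at most $n$. A point at which it is maximal on a relatively open subset of $\Gamma$ is therefore regular. So regular points are dense in $\Gamma$.

\begin{proposition}\label{p:freeze}
Suppose that $\Gamma$ is not a single point. Let $\gamma_0\in\Gamma$ be regular, and let $\xi_1,\dots,\xi_k$ be the distinct real roots of \eqref{roots} at $\gamma_0$. Then there are $m_j\ge0$ with $\sum_jm_j=1$ that have the following property. For every small $r>0$ there is $(\vartheta^r,\lambda^r)\in\Gamma$ at distance $r$ from $\gamma_0$, with real roots $\xi_j^r$ tending to $\xi_j$ as $r\to0$, such that
\begin{equation}\label{ident}
c\vartheta^r+\sum_jm_jF_2(\xi_j^r)=E,\qquad
c\log\vartheta^r-\sum_jm_jF_1(\xi_j^r)=\eta_\infty.
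\end{equation}
Under \eqref{clamped} we also have $\sum_jm_j\xi_j^r=\ell$.
\end{proposition}

\begin{proof}
Choose $d>0$ so that the closed discs of radius $2d$ about the distinct complex roots at $\gamma_0$ are disjoint. Let $U$ be a closed disc centred at $\gamma_0$ that does not contain $\Gamma$. Take it so small that, for parameters in $U$, all roots lie in the open discs of radius $d$ and each of these discs contains a root. By regularity we may assume that, for parameters in $\Gamma\cap U$, each disc contains exactly one distinct root. That root is real precisely when the centre of the disc is real.

Let $\chi_j\in C^1(\mathbb R)$ equal $1$ within distance $d$ of $\xi_j$ and vanish beyond distance $2d$. For parameters in $U$, the support of $\chi_j'$ contains no root. Hence $|\chi_j'(u)|\le C|\Sigma|$ whenever $\gamma(t)\in U$. At such times $M_j=\int\chi_j(u)$ satisfies
\begin{equation}\label{M}
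|\dot M_j|\le C\|\Sigma\|\|v_x\|.
\end{equation}
The right-hand side is integrable on $(0,\infty)$ by \eqref{L2}.

Choose $t_i\to\infty$ such that $\gamma(t_i)\to\gamma_0$ and each $M_j(t_i)$ has a limit $m_j$. Let $r$ be less than the radius of $U$. Since $\Gamma\not\subset U$, for large $i$ there is a first time $t_i'>t_i$ at which $|\gamma-\gamma_0|=r$. By \eqref{M}, $M_j(t_i')\to m_j$. Along a subsequence, $\gamma(t_i')\to(\vartheta^r,\lambda^r)\in\Gamma$.

Let $\xi_j^r$ be the root near $\xi_j$ for these parameters. Because $\|\Sigma\|\to0$, the distance from $u(\cdot,t_i')$ to $\{\xi_1^r,\dots,\xi_k^r\}$ tends to zero in measure. Thus
\[
\int G(u(\cdot,t_i'))\to\sum_jm_jG(\xi_j^r)
\]
for every continuous $G$. Take $G(u)=1$, $F_2(u)$, $F_1(u)$ and $u$, and recall that $\theta-\Theta\to0$ uniformly.
\end{proof}

\subsection{Convergence under mixed boundary conditions}

\begin{theorem}\label{t:mixed}
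Assume {\rm(H)} and \eqref{mixed}. Then every solution with data in $X$ converges.
\end{theorem}

\begin{proof}
If $\Gamma$ is not a point, apply Proposition \ref{p:freeze} at a regular point. Since $\lambda^r=0$, the temperatures $\vartheta^r$ take infinitely many values. This contradicts Lemma \ref{l:log}. The result now follows from Lemma \ref{l:point}.
\end{proof}

\subsection{Convergence under displacement boundary conditions}

Write $f_2(u)=a_nu^n+a_{n-1}u^{n-1}+\cdots$ and put $\ell_*=-a_{n-1}/(na_n)$. In particular $\ell_*=0$ if $F_2$ is even.

\begin{theorem}\label{t:clamped}
Assume {\rm(H)} and \eqref{clamped}. For every solution with data in $X$, the temperature converges in $H^1$ to a positive constant. If $\ell\ne\ell_*$, then the solution converges.
\end{theorem}

\begin{proof}
By Lemma \ref{l:point} we may suppose that $\Gamma$ is not a point. Apply Proposition \ref{p:freeze} at any regular point $(\vartheta_0,\lambda_0)$. By Lemma \ref{l:log}, $\vartheta^r=\vartheta_0$ for all small $r$, so that $|\lambda^r-\lambda_0|=r$.

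At the temperature $\vartheta_0$, equation \eqref{roots} has $n$ distinct roots for all but finitely many $\lambda$. By regularity it has $n$ distinct roots at $\lambda_0$. Put $m_j=0$ for the nonreal ones. By the identity theorem,
\begin{equation}\label{iso}
\sum_jm_j\xi_j(\lambda)=\ell,\qquad
\sum_jm_jF_1(\xi_j(\lambda))=c\log\vartheta_0-\eta_\infty
\end{equation}
for all $\lambda$ near $\lambda_0$.

We apply Lemma \ref{l:trace} to both identities. Since $\deg f_1\le n-2$, the average of the roots is $\ell_*$. Hence $\ell=\ell_*$, which proves the second assertion of the theorem. Since $\deg F_1<n$, the average of $F_1$ over the roots of \eqref{roots} is a polynomial $Q(\vartheta)$ that depends only on $F_1,F_2$. Hence
\[
c\log\vartheta_0-Q(\vartheta_0)=\eta_\infty.
\]
This equation has finitely many solutions in any compact subset of $(0,\infty)$. Regular points are dense and $\Gamma$ is connected, so the temperature is constant on $\Gamma$. Thus $\Theta$ converges, and by Theorem \ref{t:bounds} so does $\theta$.
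\end{proof}

\section{The case of Falk's energy}\label{s:falk}

In this section we assume \eqref{falk} and \eqref{clamped}. Newton's identities show that the five roots of \eqref{roots} satisfy
\[
\sum_j\xi_j^4=2-4(\vartheta-\theta_1),\qquad \sum_j\xi_j^6=2-6(\vartheta-\theta_1),
\]
and that, for all $\vartheta$ and $\lambda$,
\begin{equation}\label{sums}
\sum_j\xi_j=0,\qquad \sum_j\xi_j^2=2,\qquad \frac15\sum_jF_2(\xi_j)=-\frac{\theta_1}5-\frac1{30}.
\end{equation}
A mixture of five real roots in equal proportions therefore has zero mean strain. It has energy $E$ exactly when its temperature is
\[
\vartheta_*=\frac1c\Big(E+\frac{\theta_1}5+\frac1{30}\Big).
\]
The values of $\lambda$ for which there are five distinct real roots form an interval symmetric about $0$. Considering $\lambda=0$, we see that this interval is nonempty if and only if $0<\vartheta-\theta_1<\frac14$.

\begin{theorem}\label{t:falk}
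There is a nonconvergent solution with data in $X$, mean strain $\ell$ and energy $E$ if and only if \eqref{exc} holds. In that case there is one with $v_0=0$ and constant $\theta_0$ whose strain has no limit in $L^1$.
\end{theorem}

\begin{proof}[Proof of necessity]
For a nonconvergent solution, \eqref{iso} holds and $\ell=\ell_*=0$. Lemma \ref{l:trace} with $d=1,2$ gives $\sum_jm_j\omega^j=\sum_jm_j\omega^{2j}=0$, where $\omega=e^{2\pi i/5}$. Complex conjugation gives the same equations with exponents $4j$ and $3j$. Hence every $m_j$ equals $\frac15$. All five roots are therefore real, so $0<\vartheta_0-\theta_1<\frac14$. By \eqref{ident} and \eqref{sums}, $\vartheta_0=\vartheta_*$. This is \eqref{exc}.
\end{proof}

For the rest of the section we assume \eqref{exc} and construct the solution.

\subsection{A sequence of phase changes}

For $(\vartheta,\lambda)$ near $(\vartheta_*,0)$, denote the roots by $\xi_1<\dots<\xi_5$. The derivative $\sigma_u$ is positive at $\xi_j$ for odd $j$ and negative for even $j$. Choose $d>0$ less than one tenth of the smallest gap between the numbers $\xi_j(\vartheta_*,0)$, and such that $\sigma_u(\cdot,\vartheta_*)\ne0$ within distance $3d$ of each of them. Below, $r>0$ is a constant that is small in terms of $d$, and the roots are considered for $|\vartheta-\vartheta_*|,|\lambda|\le7r$.

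Let $A_j=(\frac{j-1}5,\frac j5)$, and put $\xi(x,\lambda)=\xi_j(\vartheta_*,\lambda)$ for $x\in A_j$. A prime denotes $\partial/\partial\lambda$. By \eqref{sums},
\[
\int\xi=\int\xi'=\int\xi\xi'=0.
\]
So there is a unique $\chi(\cdot,\lambda)$ of zero mean such that $-\kappa\chi_{xx}=\xi\xi'$ and $\chi_x=0$ at both ends. Define $\Lambda=\mu\xi'+\vartheta_*\chi\xi$, and let $\Phi$ be a primitive of
\[
\Phi'(\lambda)=\int\Lambda\xi'=\mu\|\xi'\|^2+\vartheta_*\kappa\|\chi_x\|^2>0.
\]

We shall drive the stress alternately towards the values $\lambda_k=(-1)^kr$. Choose $p_k\in(0,1)$ so that
\[
J_k(\lambda)=\big(\xi_2-p_k\xi_1-(1-p_k)\xi_3\big)(\vartheta_*,\lambda)
\]
vanishes at $\lambda_k$. There are only two distinct functions $J_k$, and both have negative derivative. Fix $\alpha>0$ such that
\begin{equation}\label{alpha}
J_k'\le-6\alpha/r,\qquad \Phi'\ge6\alpha/r\qquad\text{on }[-7r,7r].
\end{equation}
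Then fix $\rho>0$ such that, for all $k$,
\begin{equation}\label{rho}
\rho<\min(p_k,1-p_k),\qquad \rho\big(\max|J_k|+\alpha\big)\le\alpha.
\end{equation}

The last parameter is a small number $\beta>0$. For $k\ge1$ put
\[
\delta_k=\beta\rho^{k-1},\qquad t_0=0,\qquad t_k=t_{k-1}+k/\delta_k.
\]
We call $[t_{k-1},t_k)$ the $k$th stage, and during it we write $\delta=\delta_k$ and $J=J_k$. Let $P_k$ be the union of the initial subintervals of $A_1$ and $A_3$ of lengths $p_k\delta_k$ and $(1-p_k)\delta_k$. These sets decrease to the empty set. During the $k$th stage the points of $P_k$ will be near the unstable root $\xi_2$. Around the time $t_k$, those in $P_k\setminus P_{k+1}$ will move to $\xi_1$ or $\xi_3$.

Accordingly, set $\tau(x)=t_k$ on $P_k\setminus P_{k+1}$, $\tau(x)=\infty$ on $A_2\cup A_4$, and $\tau(x)=0$ elsewhere. For $|\vartheta-\vartheta_*|\le6r$, let $Y_\vartheta(x,\cdot)$ be the solution of $\mu Y_t=-\sigma(Y,\vartheta)$ such that
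\[
\begin{aligned}
Y_\vartheta(x,\cdot)&\equiv\xi_j(\vartheta,0)&&\text{if }x\in A_j\setminus P_1,\\
Y_\vartheta(x,\tau(x))&=\tfrac12(\xi_2+\xi_j)(\vartheta_*,0)&&\text{if }x\in A_j\cap P_1.
\end{aligned}
\]
In the second case $Y_\vartheta$ runs from $\xi_2(\vartheta,0)$ at $t=-\infty$ to $\xi_j(\vartheta,0)$ at $t=+\infty$.

\subsection{A boundary-value problem in time}

For $u_0\in L^\infty$ put $\vartheta=\vartheta(u_0)=(E-\int F_2(u_0))/c$. If $\vartheta>0$, consider the solution with data $(u_0,0,\vartheta)$, which has energy $E$. Call $(u_0,T)$ \emph{admissible} if
\begin{equation}\label{adm}
\|u_0\|_\infty\le2,\qquad |w|,\ |\theta-\vartheta_*|,\ |s|\le6r\quad\text{on }[0,1]\times[0,T].
\end{equation}
For an admissible pair and a.e.\ $x$, let $y(x,\cdot)$ solve
\begin{equation}\label{y}
(\mu y-w)_t=s-\sigma(y,\theta),\qquad y=Y_\vartheta\quad\text{at }t=\min(\tau(x),T).
\end{equation}

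The function $z=y-w/\mu$ satisfies $\mu z_t=-\sigma(z,\vartheta)+O(r)$ while it stays in a fixed bounded set. In each time direction in which \eqref{y} has to be solved, $Y_\vartheta$ tends to a hyperbolic rest point that is attracting in that direction. Its starting value lies in a fixed compact subset of the basin of that rest point. By scalar comparison, if $r$ is small enough then $y$ exists on $[0,T]$ and
\begin{equation}\label{tube}
|y-Y_\vartheta|\le d.
\end{equation}
This choice of $r$ does not depend on $x$, $T$ or the sequences $P_k$, $t_k$.

Define $\mathcal K(u_0,T)=y(\cdot,0)$. If $u_0=\mathcal K(u_0,T)$, then $u=y$ on $[0,T]$ by uniqueness for \eqref{ode}. The next three lemmas concern such admissible fixed points. Constants are independent of $\beta$, $T$ and the fixed point. The notation $o(1)$ refers to $\beta\to0$, uniformly in $T$ and the fixed point.

\begin{lemma}\label{l:small}
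The quantities $S(0)$, $S(T)$,
\[
\int_0^T\big(D+\|\Sigma\|^2\big)\,dt\qquad\text{and}\qquad
\sup_{t\le T}\big(\|w\|_\infty+\|\theta-\vartheta_*\|_\infty+\|\Sigma\|+|s-S|\big)
\]
are all $o(1)$. Moreover $|\Theta-\vartheta_*|\le C(\|\Sigma\|+\delta)$.
\end{lemma}

\begin{proof}
Let $W=\vartheta F_1+F_2$. The energy and entropy identities give
\[
\frac d{dt}\int\Big(\tfrac12v^2+c\Big(\theta-\vartheta-\vartheta\log\frac\theta\vartheta\Big)+W(u)\Big)=-\vartheta D.
\]
The thermal term is nonnegative and vanishes initially. Hence
\[
\vartheta\int_0^TD\,dt+\tfrac12\|v(T)\|^2\le\int\big(W(u(0))-W(u(T))\big).
\]
Put $e=\xi_j(\vartheta,0)$ on $A_j$. For odd $j$ we have $u(0)=e$ on $A_j\setminus P_1$, and there $e$ is a nondegenerate local minimum of $W$. For even $j$ we have $u(T)=e$ on $A_j$, and there $e$ is a nondegenerate local maximum. Using \eqref{tube} and $|P_1|=\beta$, we obtain
\[
\int_0^TD\,dt+\|v(T)\|^2+\|u(0)-e\|^2+\|u(T)-e\|^2\le C\beta.
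\]
By \eqref{sums}, both $\vartheta=\Theta(0)$ and $\Theta(T)$ equal $\vartheta_*+o(1)$. It follows that $S(0)$, $S(T)$ and $\|\Sigma(0)\|$ are $o(1)$. Now \eqref{key} gives $\int_0^T\|\Sigma\|^2\,dt=o(1)$.

Since $\theta$ is bounded, $\|v_x\|^2+\|\theta_x\|^2\le CD$. The functions $w$ and $\theta-\bar\theta$ vanish initially. The argument of Step 5 in the proof of Theorem \ref{t:bounds} therefore shows that $\|w\|_\infty$, $\|v\|_\infty$, $\|\theta-\Theta\|_\infty$ and $\|\Sigma\|$ are $o(1)$ on $[0,T]$. Hence so is $|s-S|$. In particular $|\Theta-\vartheta_*|,|S|\le7r$.

During the $k$th stage, \eqref{tube} keeps $u$ at a fixed positive distance from all roots but one. The remaining root is $\xi_2$ on $P_k$, and $\xi_j$ on $A_j\setminus P_k$. Thus $|u-\xi_j(\Theta,S)|\le C|\Sigma|$ on $A_j\setminus P_k$. By \eqref{TS} and \eqref{sums}, $|\Theta-\vartheta_*|\le C(\|\Sigma\|+\delta)$, which completes the proof.
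\end{proof}

The stress is the one quantity in \eqref{adm} that is not yet controlled. We derive an approximate equation for its slow motion. Let $\ell_T=\int u_0$, which need not vanish for finite $T$.

\begin{lemma}\label{l:drift}
If $\beta$ is small, there is an absolutely continuous function $N$ on $[0,T]$ such that
\[
|N-\Phi(S)|\le\alpha,\qquad |\dot N-\delta J(S)+\ell_T|\le\alpha\delta\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Evaluate $\xi,\chi,\Lambda$ at $\lambda=S(t)$. Put
\[
\tilde\Sigma=\sigma(u,\vartheta_*)-S,\qquad h=\sqrt D+\|\Sigma\|+\delta.
\]
In the $k$th stage, let $\hat\xi$ equal $\xi_2(\vartheta_*,S)$ on $P_k$ and $\xi$ elsewhere. Then $\int\hat\xi=\delta J(S)$. As at the end of the preceding proof, $|u-\hat\xi|\le C|\tilde\Sigma|$. Consequently
\begin{gather*}
\|\tilde\Sigma\|+\|\theta-\vartheta_*\|_\infty+\|w\|_\infty+\|v_x\|+|\dot S|+\|u-\xi\|_1\le Ch,\\
\|u-\xi\|\le C(h+\sqrt\delta).
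\end{gather*}
We write $\simeq$ for equality up to $O(h^2+\sqrt\delta\,h)$.

Taylor's formula gives $u-\hat\xi=\hat\xi'\tilde\Sigma+O(\tilde\Sigma^2)$. Since $\hat\xi'=\xi'$ outside a set of measure $\delta$,
\[
\ell_T-\delta J(S)\simeq\int\xi'\tilde\Sigma.
\]
Next multiply \eqref{w} by $\xi'$. Using $\int\xi'=0$ and $\sigma(u,\theta)=S+\tilde\Sigma+(\theta-\vartheta_*)u$, we get
\[
\int\xi'\tilde\Sigma\simeq\int\xi'(w_t-\mu u_t)-\int\xi\xi'(\theta-\vartheta_*).
\]
By the definition of $\chi$ and the heat equation,
\[
-\int\xi\xi'(\theta-\vartheta_*)=\kappa\int\chi\theta_{xx}\simeq\int\chi\big(c\theta_t-\vartheta_*\xi u_t\big).
\]
Together these relations give
\[
\delta J(S)-\ell_T\simeq\int\big(\Lambda u_t-\xi'w_t-c\chi\theta_t\big)\simeq\dot N_0,
\]
where
\[
N_0=\Phi(S)+\int\big(\Lambda(u-\xi)-\xi'w-c\chi(\theta-\vartheta_*)\big).
\]
In the last step, $\Phi'(S)\dot S$ cancels the term $-\dot S\int\Lambda\xi'$, and the derivatives of the coefficients contribute $O(|\dot S|h)$.

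By Lemma \ref{l:small}, $N_0=\Phi(S)+o(1)$. For small $\beta$, Young's inequality bounds the total error in $\dot N_0\simeq\delta J(S)-\ell_T$ by $\alpha\delta+C(D+\|\Sigma\|^2)$. Split the error into two parts bounded by these two terms, and subtract from $N_0$ the time integral of the second part. That integral is $o(1)$ by Lemma \ref{l:small}, so the resulting function $N$ has the required properties.
\end{proof}

\begin{lemma}\label{l:confine}
If $\beta$ is small, all the inequalities in \eqref{adm} are strict.
\end{lemma}

\begin{proof}
Since $|Y_\vartheta|<1$, \eqref{tube} gives $\|u_0\|_\infty<2$. By Lemma \ref{l:small}, it remains to prove that $|S|<5r$.

Suppose that $S$ reaches $5r$. As $S(0)$ and $S(T)$ are $o(1)$, it crosses $[4r,5r]$ upwards and later crosses $[2r,3r]$ downwards. By \eqref{alpha} and Lemma \ref{l:drift}, $N$ has a net increase over the first crossing and a net decrease over the second. There are therefore stages $k\le k'$ such that
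\[
\delta_{k'}\big(J_{k'}(3r)-\alpha\big)<\ell_T<\delta_k\big(J_k(4r)+\alpha\big).
\]
If $k'=k$, this contradicts $J_k(3r)-J_k(4r)\ge6\alpha$. If $k'>k$, the left-hand side is at least $-\alpha\delta_k$ by \eqref{rho}, while the right-hand side is at most $-17\alpha\delta_k$ by \eqref{alpha}. This is again a contradiction. The value $-5r$ is excluded in the same way.
\end{proof}

\subsection{A nonconvergent solution}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:falk}]
Fix a sufficiently small $\beta$.

\emph{Step 1: a fixed point exists for every $T$.} Given $T_1$, let $\mathcal O\subset L^\infty\times[0,T_1]$ be the set of pairs for which \eqref{adm} holds strictly. It is bounded and relatively open, and its closure consists of admissible pairs.

On this closure the triples $(w,\theta,s)$ depend continuously on $u_0$. By Theorem \ref{t:bounds} they form a set that is precompact for uniform convergence on $0\le t\le T_1$; for $s$ we use the bound on $u_t=v_x$ in $L^2(Q_{T_1})$. Gr\"onwall's lemma applied to \eqref{y} shows that $y(\cdot,0)\in L^\infty$ is a continuous function of $(w,\theta,s,T)$. Thus $\mathcal K$ is continuous and compact. By Lemma \ref{l:confine} it has no fixed point on the relative boundary of $\mathcal O$. Homotopy invariance of the Leray--Schauder degree \cite{LS} shows that $\deg(I-\mathcal K(\cdot,T),\mathcal O_T,0)$ is independent of $T$, where $\mathcal O_T$ is the section of $\mathcal O$ at $T$.

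At $T=0$ we have $\mathcal K(u_0,0)=Y_{\vartheta(u_0)}(\cdot,0)$. By \eqref{sums}, each datum $u_0=Y_{\vartheta'}(\cdot,0)$ with $|\vartheta'-\vartheta_*|\le6r$ has $\vartheta(u_0)=\vartheta_*+O(\beta)$ and $s(0)=O(\beta)$. It therefore lies in $\mathcal O_0$. Deforming the subscript $\vartheta(u_0)$ linearly to $\vartheta_*$ thus deforms $\mathcal K(\cdot,0)$ to a constant map with value in $\mathcal O_0$, without creating fixed points on the boundary. So the degree is $1$, and a fixed point $u_0^T$ exists for every $T$.

\emph{Step 2: the limit $T\to\infty$.} Choose $T_i\to\infty$ such that the corresponding triples $(w,\theta,s)$ converge uniformly on bounded time intervals. We claim that $u_0^{T_i}$ is a Cauchy sequence in $L^\infty$.

Fix a large $L$. On the set where $\tau\le L$, uniform convergence follows from continuous dependence in \eqref{y}. Where $\tau>L$, \eqref{tube} keeps the strains within $3d$ of $\xi_2(\vartheta_*,0)$ or $\xi_4(\vartheta_*,0)$ for $0\le t\le L-L_0$, with $L_0$ a fixed constant. There $\sigma_u\le-a<0$. Integrating the difference of two copies of \eqref{ode} backwards from $L-L_0$, we obtain
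\[
\limsup_{i,j\to\infty}\|u_0^{T_i}-u_0^{T_j}\|_\infty\le Ce^{-a(L-L_0)/\mu}.
\]
Letting $L\to\infty$ proves the claim.

Let $u_0$ be the limit, and consider the solution with data $(u_0,0,\vartheta(u_0))$. It has energy $E$. Integrating the inequality for $\dot N$ in Lemma \ref{l:drift} gives
\[
T|\ell_T|\le C+C\int_0^T\delta\,dt.
\]
Hence $\ell_T\to0$, and the limiting solution has zero mean strain.

\emph{Step 3: oscillation of the stress.} Fix $k$, and take $i$ so large that $T_i>t_k$ and $|\ell_{T_i}|\le\alpha\delta_k$. Suppose that the solution with initial strain $u_0^{T_i}$ has $|S-\lambda_k|>r/2$ throughout the $k$th stage. Then $J_k(S)$ has constant sign, and $|J_k(S)|\ge3\alpha$ by \eqref{alpha}. By Lemma \ref{l:drift}, $N$ changes by at least $\alpha\delta_k(t_k-t_{k-1})=\alpha k$ during the stage. This is impossible for large $k$, since $|N|\le\max|\Phi|+\alpha$.

By continuous dependence, for every large $k$ the limiting solution has $|S-(-1)^kr|\le r/2$ at some time in $[t_{k-1},t_k]$. Thus $S$ has no limit. Since $u$ is bounded, \eqref{TS} shows that $u$ has no limit in $L^1$.
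\end{proof}

\section{Discussion}

We comment on the two hypotheses that limit the scope of the results.\medskip

\noindent(i) \emph{The free energy.} Theorem \ref{t:bounds} uses only smoothness, growth and sign conditions on $F_1$ and $F_2$. The polynomial form is needed in Section \ref{s:asym}, where it is played off against the logarithm produced by a constant specific heat. We do not know whether the temperature converges for all real analytic energies. For a general polynomial energy with $\ell=\ell_*$, the identities \eqref{iso} are necessary for nonconvergence, but we have determined the exceptional energies only for \eqref{falk}.\medskip

\noindent(ii) \emph{The initial data.} The convergence theorems hold for all data in $X$, smooth or not. The solutions constructed in Section \ref{s:falk} have discontinuous initial strain, as is allowed in \cite{RZ,SZZ}, and two fifths of the bar stays in the unstable phases for all time. We have not decided whether nonconvergence can also occur from smooth data when \eqref{exc} holds.

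\end{document}
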